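\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Residual diffusivity]{Residual Diffusivity for Chaotic Maps and Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We perturb a periodic, volume preserving map or flow on $\R^d$ by Gaussian noise of size $\eps$. If the noiseless dynamics is piecewise $C^2$ and exponentially mixing on the torus, we prove that the effective diffusivity converges as $\eps\to0$ to the diffusivity of the noiseless system. For this class, this proves a conjecture of Cooperman, Iyer and Nolen. For expanding Bernoulli maps we prove convergence, with a rate, without any regularity assumption. Finally, in every dimension $d\ge3$ we construct smooth, steady, periodic, incompressible flows whose effective diffusivity converges to any prescribed positive definite matrix.
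\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main Results}
We consider two models of a noisy particle in a periodic medium: the Markov chain
\begin{equation}\label{e:map}
X^\eps_{n+1}=\varphi(X^\eps_n)+\eps\xi_{n+1}\,,
\end{equation}
and the diffusion
\begin{equation}\label{e:sde}
dX^\eps_t=u(t,X^\eps_t)\,dt+\eps\,dW_t\,.
\end{equation}
In \eqref{e:map} the $\xi_n$ are i.i.d.\ standard Gaussians in $\R^d$. The map $\varphi$ is Borel, $\varphi(x)-x$ is bounded and $\Z^d$ periodic, and the induced map of $\T^d$ preserves Lebesgue measure. In \eqref{e:sde} the field $u$ is bounded, measurable, divergence free, $1$-periodic in $t$, and $\Z^d$ periodic and uniformly Lipschitz in $x$. We then write $\varphi^t$ for its flow from time $0$, and $\varphi=\varphi^1$.

The \emph{effective diffusivity} in the direction $v\in\R^d$ is
\[
\sigma_\eps^2(v)=\lim_{n\to\infty}\frac{\var(v\cdot X^\eps_n)}{n}\,.
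\]
For $\eps>0$ this limit exists, and is the same for all initial distributions with a finite second moment. For $\eps=0$ we take $X_0^0$ to be uniform on $Q_0=[0,1)^d$. One speaks of \emph{residual diffusivity} when $\sigma_\eps^2(v)$ stays between two positive constants as $\eps\to0$. Our main result is that, for exponentially mixing systems, the long time and small noise limits commute.

\begin{theorem}\label{t:main}
Suppose the noiseless dynamics is piecewise $C^2$ and exponentially mixing, in the sense of Assumption~\ref{a:mix} below. Then, for both \eqref{e:map} and \eqref{e:sde} and every $v\in\R^d$, the limit $\sigma_0^2(v)$ exists and
\begin{equation}\label{e:main}
\lim_{\eps\to0}\sigma_\eps^2(v)=\sigma_0^2(v)\,.
\end{equation}
In particular, residual diffusivity occurs if and only if $\sigma_0(v)>0$.
\end{theorem}

No Markov partition, invertibility, uniform hyperbolicity or spectral gap is assumed, and some Lyapunov exponents may vanish. The alternating shears of Elgindi, Liss and Mattingly~\cite{ELM} give an explicit example.

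\begin{corollary}\label{c:shear}
Let $\varsigma$ be the $1$-periodic function equal to $\frac14-|x-\frac12|$ on $[0,1]$. On $\R^2$ let $u=(0,2\alpha\varsigma(x_1))$ for $t\in[0,\frac12)$, and $u=(2\alpha\varsigma(x_2),0)$ for $t\in[\frac12,1)$. If $\alpha$ is a sufficiently large multiple of $4$, then $\sigma_\eps^2(v)$ has a finite, positive limit for every $v\ne0$. This holds for \eqref{e:sde}, and also for \eqref{e:map} with the time one map of $u$.
\end{corollary}

For Bernoulli maps no regularity is needed. Let $\floor{x}\in\Z^d$ be the coordinatewise integer part of $x$. We call $\varphi$ an \emph{expanding Bernoulli map} if there are a finite Borel partition $\{E_i\}$ of $Q_0$ and vectors $o_i\in\Z^d$ such that $\varphi$ pushes the uniform distribution on $E_i$ to the uniform distribution on $o_i+Q_0$.

\begin{theorem}\label{t:bernoulli}
Let $\varphi$ be an expanding Bernoulli map, and let $X_0$ be uniform on $Q_0$. For all $\eps\in(0,1]$ and $v\in\R^d$,
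\[
\Bigl|\sigma_\eps(v)-\var\bigl(v\cdot\floor{\varphi(X_0)}\bigr)^{1/2}\Bigr|\le5|v|\sqrt\eps\,.
\]
\end{theorem}

Our last result gives residual diffusivity for flows that are both smooth and steady.

\begin{theorem}\label{t:steady}
Let $d\ge3$ and let $D$ be a symmetric positive definite $d\times d$ matrix. There is a time independent, mean zero, divergence free field $u\in C^\infty(\T^d;\R^d)$ for which the diffusion \eqref{e:sde} satisfies
\[
\lim_{\eps\to0}\sigma_\eps^2(v)=v\cdot Dv\qquad\text{for all }v\in\R^d\,.
\]
\end{theorem}

\subsection{Motivation and Literature review}
For steady cellular flows in the plane the effective diffusivity vanishes with the noise~\cite{FP,Koralov}, and for shear flows it can diverge. A finite, nonzero limit is expected when trajectories are chaotic, and has been studied numerically (see e.g.~\cite{BCVV,WXZ}).

Iyer and Nolen~\cite{IN} considered \eqref{e:map} for Bernoulli maps whose branches are similarities of cubes. They proved
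\[
\liminf_{\eps\to0}\sigma_\eps^2(v)\ge c\var(v\cdot\floor{\varphi(X_0)})
\qquad\text{and}\qquad
\sigma_\eps^2(v)\le C|\ln\eps|\,|v|^2\,.
\]
The closest earlier work is that of Cooperman, Iyer and Nolen~\cite{CIN}. They identified the limit for expanding Bernoulli maps that are piecewise $C^1$ and satisfy a quantitative mixing condition, with an error of order $\sqrt{\eps|\ln\eps|^3}$. Theorem~\ref{t:bernoulli} removes both hypotheses and the logarithm. They also conjectured \eqref{e:main} for general mixing maps, and Theorem~\ref{t:main} proves this for maps that are piecewise $C^2$ and mix exponentially. When the transfer operator has a spectral gap that is stable under the perturbation, continuity of the variance can also be obtained by spectral methods~\cite{KL,CF}. Such a gap is not available under our assumptions.

Both \cite{IN} and \cite{CIN} leave open whether there is any example of residual diffusivity for \eqref{e:sde}. Corollary~\ref{c:shear} and Theorem~\ref{t:steady} provide examples. Jiang and Zhang~\cite{JZ} have recently announced a smooth, steady, exponentially mixing flow on $\T^3$. Theorem~\ref{t:main} applies to any such flow, but we have not determined whether $\sigma_0$ is positive for theirs. The flows in Theorem~\ref{t:steady} are different: they are chaotic inside a network of pipes and vanish outside it. We do not treat slowly mixing systems, and we obtain no rate in Theorem~\ref{t:main}.

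The difficulty in Theorem~\ref{t:main} is that a noisy orbit separates from the true orbit with the same starting point after a time $c|\ln\eps|$, with $c$ small. The general bound on the time needed to forget the starting point is much longer, of order $|\ln\eps|^2$ in $L^2$~\cite{CDE,FI}. We first show that the corrector has $L^2$ norm $O(|\ln\eps|^{1/2})$. Consequently $\sigma_\eps^2$ is determined, up to a small error, by the motion up to time $A|\ln\eps|$ with $A$ a large constant. We then show that up to this time most noisy orbits are shadowed by true orbits with \emph{different} starting points, and that these starting points are almost uniformly distributed.

\subsection*{Plan of this paper}
Section~\ref{s:setup} states our assumptions and introduces the corrector. Section~\ref{s:proof} proves Theorem~\ref{t:main} and Corollary~\ref{c:shear} using four lemmas, which are proved in Sections~\ref{s:mixing}--\ref{s:shadow}. Sections~\ref{s:bernoulli} and~\ref{s:steady} prove Theorems~\ref{t:bernoulli} and~\ref{t:steady}, and use only Section~\ref{s:setup}.

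\section{Exponentially Mixing Systems and the Corrector}\label{s:setup}

We identify periodic functions with functions on $\T^d$, and write $\norm\cdot$ and $\ip{\cdot,\cdot}$ for the norm and inner product of $L^2(\T^d)$. Let $Ug=g\circ\varphi$, which is an isometry of $L^2(\T^d)$.

\begin{assumption}\label{a:mix}
The following conditions hold.
\begin{enumerate}
\item There are $a\in(0,1]$ and a closed periodic set $\mathcal S\subset\R^d$, possibly empty, with $|\{x\in Q_0:\dist(x,\mathcal S)<r\}|\le Cr^a$ for all $r>0$. For \eqref{e:map}, the map $\varphi$ is $C^2$ off $\mathcal S$, with bounded first and second derivatives. For \eqref{e:sde}, the field $u(t,\cdot)$ is $C^2$ off $\varphi^t(\mathcal S)$, with second derivatives bounded uniformly in $t\in[0,1]$.
\item There is $\gamma>0$ such that for all mean zero $g,h\in H^1(\T^d)$ and $n\ge0$,
\begin{equation}\label{e:mix}
|\ip{g,U^nh}|\le Ce^{-\gamma n}\norm g_{H^1}\norm h_{H^1}\,.
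\end{equation}
\end{enumerate}
\end{assumption}

By mollification, \eqref{e:mix} follows (with a smaller $\gamma$) from the same bound with $C^1$ norms. In both models $\varphi$ is $C^2$ off $\mathcal S$ with bounded derivatives. Measure preservation forces $|\det D\varphi|\ge1$ there, so $(D\varphi)^{-1}$ is bounded as well. Define
\[
\mathcal B_{n,r}=\{x:\dist(\varphi^j(x),\mathcal S)<r\text{ for some integer }0\le j\le n\}\,.
\]
Then $|\mathcal B_{n,r}\cap Q_0|\le C(n+1)r^a$. If $x\notin\mathcal B_{n,2r}$, the ball of radius $rC^{-n}$ about $x$ avoids $\mathcal B_{n,r}$. On this ball $D\varphi^j$, $(D\varphi^j)^{-1}$ and $D^2\varphi^j$ are bounded by $C^n$ for $j\le n$.

We fix $v$ and drop it from the notation. Constants $c,C$ may depend on $v$ and the dynamics, but not on $\eps$. We write $L=|\ln\eps|$, and $o(1)$ refers to $\eps\to0$. Unless stated otherwise $X^\eps_0$ is uniform on $Q_0$, so that $X^\eps_n \bmod \Z^d$ is stationary. Set
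\begin{gather*}
b=\int_{Q_0}v\cdot(\varphi(x)-x)\,dx\,,\qquad f(x)=v\cdot(\varphi(x)-x)-b\,,\\
S_n=\sum_{j<n}U^jf\,,\qquad S^\eps_n=v\cdot(X^\eps_n-X^\eps_0)-nb\,.
\end{gather*}
In both models $\E S_n^\eps=0$. Let $Pg(x)=\E^xg(X^\eps_1)$ and $Kg(x)=\E g(x+\eps\xi_1)$. For \eqref{e:map} we have $P=UK$.

The next lemma is the classical martingale decomposition~\cite{Gordin,KV}, also used in~\cite{IN}. It does not require Assumption~\ref{a:mix}.

\begin{lemma}\label{l:corrector}
For $\eps>0$ there is a bounded, periodic, mean zero function $\chi$ such that $\Phi(x)=v\cdot x+\chi(x)$ satisfies $P\Phi=\Phi+b$. The limit $\sigma_\eps^2$ exists for, and is the same for, all initial distributions with a finite second moment. For every $n\ge1$,
\begin{equation}\label{e:var}
n\sigma_\eps^2=\E\bigl(\Phi(X^\eps_n)-\Phi(X^\eps_0)-nb\bigr)^2=\E(S^\eps_n)^2+2\E\bigl[S^\eps_n\chi(X^\eps_n)\bigr]\,.
\end{equation}
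\end{lemma}

\begin{proof}
For fixed $\eps$ the transition density on $\T^d$ is bounded below, so the projected chain is uniformly ergodic. The function $f_\eps(x)=\E^xS_1^\eps$ is bounded, periodic and mean zero. Hence $\chi=\sum_{n\ge0}P^nf_\eps$ converges uniformly, and $P\Phi=\Phi+b$.

Thus $\Phi(X^\eps_n)-nb$ is a martingale. The conditional variance of its increments is a bounded periodic function of the current position. By uniform ergodicity $\sigma_\eps^2$ is the mean of this function, for any admissible initial distribution. This gives the first equality in \eqref{e:var}.

For the second, note that $Y=S_n^\eps+\chi(X_n^\eps)$ has conditional expectation $\chi(X_0^\eps)$ given $X_0^\eps$. So $\E(Y-\chi(X_0^\eps))^2=\E Y^2-\norm\chi^2$. Now expand $Y^2$ and use $\E\chi(X_n^\eps)^2=\norm\chi^2$.
\end{proof}

\section{Proof of the main result (Theorem~\ref{t:main})}\label{s:proof}

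Assumption~\ref{a:mix} is in force in Sections~\ref{s:proof}--\ref{s:shadow}, and $\eps$ is small. The first lemma shows that decay of two point correlations already controls fourth moments.

\begin{lemma}\label{l:moments}
The limit $\sigma_0^2$ exists. Moreover $\norm{S_n}^2=n\sigma_0^2+O(1)$ and $\norm{S_n}_{L^4}\le C\sqrt n$.
\end{lemma}

The second gives rough bounds on the corrector.

\begin{lemma}\label{l:rough}
We have $\norm\chi_{L^\infty}\le CL^3$. Moreover, there is a constant $A_0$ such that $\norm\chi\le\norm{U^n\chi-\chi}+C$ for all $n\ge A_0L$.
\end{lemma}

The third shows that $\Phi$ almost solves the noiseless corrector equation over a block of logarithmic length. Define the periodic function
\[
R_n=\Phi\circ\varphi^n-\Phi-nb=S_n+U^n\chi-\chi\,.
\]

\begin{lemma}\label{l:block}
There is $c_0>0$ such that, for $m=\floor{c_0L}$,
\[
\norm{R_m}^2\le2^{d/2+1}m\sigma_\eps^2+o(1)\qquad\text{and}\qquad\E|S^\eps_m-S_m(X_0^\eps)|^4=o(1)\,.
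\]
\end{lemma}

The last compares the noisy and noiseless displacements at any logarithmic time.

\begin{lemma}\label{l:shadow}
Suppose $N=N(\eps)\to\infty$ and $N\le AL$ for some constant $A$. For every Lipschitz function $\psi\colon\R\to[0,1]$,
\[
\E\psi\Bigl(\frac{S^\eps_N}{\sqrt N}\Bigr)-\int_{Q_0}\psi\Bigl(\frac{S_N}{\sqrt N}\Bigr)\,dx=o(1)\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $m$ be as in Lemma~\ref{l:block}. That lemma and Lemma~\ref{l:moments} give $\E(S^\eps_m)^4\le Cm^2$. By stationarity and Minkowski's inequality,
\begin{equation}\label{e:fourth}
\E(S^\eps_{km})^4\le Ck^4m^2\qquad\text{for all }k\ge1\,.
\end{equation}

Fix an integer $k_0$, independent of $\eps$, such that $n=k_0m\ge A_0L$. Since $R_n=\sum_{j<k_0}U^{jm}R_m$, Lemmas~\ref{l:moments}--\ref{l:block} give
\[
\norm\chi\le\norm{R_n}+\norm{S_n}+C\le C\sqrt m\,(1+\sigma_\eps)\,.
\]
Using this in \eqref{e:var} at time $m$ shows $m\sigma_\eps^2\le Cm(1+\sigma_\eps)$. Therefore
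\begin{equation}\label{e:chi}
\sigma_\eps\le C\qquad\text{and}\qquad\norm\chi\le C\sqrt m\,.
\end{equation}

Now fix $k\ge1$ and let $N=km$. Apply Lemma~\ref{l:shadow} with $\psi(t)=\min(t^2/M,1)$, multiply by $M$, and let $\eps\to0$ and then $M\to\infty$. The truncation errors are $O(k^2/M)$ by \eqref{e:fourth} and Lemma~\ref{l:moments}. We obtain $\E(S^\eps_N)^2/N\to\sigma_0^2$ as $\eps\to0$. On the other hand, \eqref{e:var} and \eqref{e:chi} imply
\[
\Bigl|\sigma_\eps^2-\frac{\E(S_N^\eps)^2}N\Bigr|\le\frac C{\sqrt k}\Bigl(\frac{\E(S_N^\eps)^2}N\Bigr)^{1/2},
\]
with $C$ independent of $k$. Hence $\limsup_{\eps\to0}|\sigma_\eps^2-\sigma_0^2|\le C\sigma_0/\sqrt k$, and we let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:shear}]
The time one map is $\varphi=H\circ V$, where
\[
V(x)=(x_1,x_2+\alpha\varsigma(x_1))\,,\qquad H(x)=(x_1+\alpha\varsigma(x_2),x_2)\,.
\]
The first part of Assumption~\ref{a:mix} holds with $\mathcal S=\{2x_1\in\Z\}\cup V^{-1}\{2x_2\in\Z\}$. Theorem~2 of~\cite{ELM} states that, for large even $\alpha$, the same flow with $\varsigma$ replaced by $\varsigma-\frac14$ mixes $C^1$ functions exponentially. When $4$ divides $\alpha$ the two time one maps agree on $\T^2$. So Theorem~\ref{t:main} applies, and it remains to show that the quadratic form $\sigma_0^2$ is positive definite.

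Since $\varsigma$ is even and $\varsigma(x+\frac12)=-\varsigma(x)$, the map $\tau(x)=(x_1+\frac12,-x_2)$ commutes with $H$ and $V$. It preserves the first component of the displacement and reverses the second, so $\sigma_0^2$ is diagonal.

Suppose $\sigma_0(v)=0$ for $v=(1,0)$. By Lemma~\ref{l:moments}, $S_n$ is bounded in $L^2$, and any weak limit point $g$ of its Ces\`aro averages satisfies $f=g-Ug$. Since $b=0$, the function $G=x_1+g$ is $\varphi$-invariant. The functions $e^{2\pi iG}$ and $G\circ\tau-G$ are periodic and invariant, hence constant by ergodicity. The second has mean $\frac12$. So $e^{2\pi iG}\circ\tau=-e^{2\pi iG}$, which is impossible for a nonzero constant. For $v=(0,1)$ use $\tau(x)=(-x_1,x_2+\frac12)$ instead.
\end{proof}

\section{Consequences of mixing (Lemmas~\ref{l:moments} and~\ref{l:rough})}\label{s:mixing}

\begin{proof}[Proof of Lemma~\ref{l:moments}]
Let $h$ be $S_n$ or $S_n^2$, and let $h_\rho$ be its mollification at scale $\rho\le1$. Outside $\mathcal B_{n,C^n\rho}$ we have $|h-h_\rho|\le C^n\rho$, and everywhere $|h|\le Cn^2$. Thus $\norm{h-h_\rho}\le C^n\rho^{a/2}$ and $\norm{h_\rho}_{H^1}\le Cn^2/\rho$. Choosing $\rho=e^{-\gamma k/4}$ in \eqref{e:mix} gives
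\begin{equation}\label{e:cov}
|\cov(h,U^kh)|\le C^ne^{-ck}\qquad\text{for all }n,k\ge1\,.
\end{equation}
For $h=S_1=f$ this shows that correlations decay exponentially, which proves the first two claims.

Let $Y_j=U^{jn}S_n$. By \eqref{e:cov} with $h=S_n^2$, there is $C_0$, independent of $n$, such that
\[
\norm{Y_iY_j}^2\le\norm{S_n}^4+1\le Cn^2\qquad\text{whenever }|i-j|\ge C_0\,.
\]
For an integer $M\ge2$, expand the integral of $S_{Mn}^4=(Y_0+\dots+Y_{M-1})^4$. There are at most $C_1M$ terms in which all four indices are within $C_0$ of each other, and each is at most $\norm{S_n}_{L^4}^4$. Every other term contains a distant pair, and by Cauchy--Schwarz is at most $Cn\norm{S_n}_{L^4}^2$. So $\mu(n)=\norm{S_n}_{L^4}^4/n^2$ satisfies
\[
\mu(Mn)\le\frac{C_1}M\mu(n)+CM^2\sqrt{\mu(n)}\,.
\]
Fixing $M\ge2C_1$ shows that $\mu(M^j)$ is bounded in $j$. For general $n$, write $n$ in base $M$ and use Minkowski's inequality.
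\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rough}]
We first show that for mean zero $g$,
\begin{equation}\label{e:diss}
\norm{P^ng}\le Ce^{-cn/L^2}\norm g\,.
\end{equation}
For \eqref{e:sde} we use the following theorem of Coti Zelati, Delgadino and Elgindi~\cite{CDE}. Suppose $u$ is uniformly Lipschitz and divergence free, and that mean zero solutions of the transport equation satisfy $\norm{\theta(t)}_{H^{-1}}\le Ce^{-c(t-s)}\norm{\theta(s)}_{H^1}$ for all $t\ge s$. Then mean zero solutions of the advection diffusion equation with small diffusivity $\kappa$ decay in $L^2$ like $Ce^{-ct/|\ln\kappa|^2}$. The hypothesis follows from \eqref{e:mix} and time periodicity, and \eqref{e:diss} follows by duality.

For \eqref{e:map} we adapt the argument of~\cite{CDE,FI}. Let $\norm g=1$, $g_j=P^jg$ and $\eta=1-\norm{g_{n+1}}^2$. The Fourier multipliers of $K$ lie in $[0,1]$, so
\[
\sum_{j\le n}\norm{(I-K)g_j}^2\le\sum_{j\le n}\bigl(\norm{g_j}^2-\norm{Kg_j}^2\bigr)=\eta\,.
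\]
Since $g_n-U^nKg=\sum_{j=1}^{n-1}U^{n-j}(K-I)g_j$, we get
\[
1-\eta=\ip{K^2g_n,g_n}\le\ip{K^2g_n,U^nKg}+\sqrt{n\eta}\le C\eps^{-2}e^{-\gamma n}+\sqrt{n\eta}\,.
\]
Taking $n$ to be a large multiple of $L$ gives $\eta\ge c/L$, and \eqref{e:diss} follows by iteration.

In both models $\norm{Pg}_{L^\infty}\le C\eps^{-d/2}\norm g$. For \eqref{e:sde} this is Nash's estimate, which is unaffected by a divergence free drift. Hence $\norm{P^nf_\eps}_{L^\infty}\le C\min(1,\eps^{-d/2}e^{-cn/L^2})$, and summing over $n$ gives $\norm\chi_{L^\infty}\le CL^3$.

For the last claim, set $\chi_1=K\chi$ for \eqref{e:map}, and $\chi_1=P\chi$ for \eqref{e:sde}. Then $\norm{\nabla\chi_1}_{L^\infty}\le C\norm\chi_{L^\infty}/\eps$. For \eqref{e:sde} this follows by applying Girsanov's theorem to the path $X_t^\eps+(1-t)h$, $0\le t\le1$, with $h\in\R^d$ small. By \eqref{e:mix}, for $n\ge A_0L$ with $A_0$ large,
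\[
\norm{U^n\chi_1-\chi_1}^2=2\norm{\chi_1}^2-2\ip{\chi_1,U^n\chi_1}\ge2\norm{\chi_1}^2-1\,.
\]
Finally, $\chi$ equals $f_\eps+U\chi_1$ in the first model and $f_\eps+\chi_1$ in the second, and $\norm{f_\eps}\le C$. The claim follows.
\end{proof}

\section{Gaussian approximation over one block (Lemma~\ref{l:block})}\label{s:block}

\begin{proof}[Proof of Lemma~\ref{l:block}]
Finitely many factors of the form $C^m$ appear below, with $C$ independent of $c_0$. We choose $c_0$ so small that each is at most $\eps^{-1/20}$. We write $\approx$ when two laws are within $C\eps^{1/10}$ in total variation.

Let $r=\eps^{1/4}$, and divide $Q_0$ into cubes of side $\ell=1/\lceil\eps^{-1/2}\rceil$. Call a cube $Q$ \emph{good} if it contains a point $x_Q\notin\mathcal B_{m,2r}$. The other cubes have total measure at most $Cm\eps^{a/4}$. For a good cube, the ball $B(x_Q,\eps^{1/3})$ avoids $\mathcal B_{m,r}$.

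\smallskip\noindent\emph{Step 1: Linearization.}
For $x$ in a good cube $Q$, let $Z$ solve, with $Z_0=0$,
\[
Z_{j+1}=D\varphi(\varphi^jx)Z_j+\xi_{j+1}\qquad\text{or}\qquad dZ_t=Du(t,\varphi^tx)Z_t\,dt+dW_t\,,
\]
according to the model. Then $Z_m$ is a centered Gaussian whose covariance $\Gamma(x)$ satisfies $cI\le\Gamma(x)\le C^mI$ and $|\Gamma(x)-\Gamma(x_Q)|\le C^m\ell$.

Along the orbit of $x$, the first order Taylor remainder of $\varphi$ (or $u$) with increment $h$ is at most $C|h|^2/r^2$. This follows from the $C^2$ bound if $|h|\le cr$, and from boundedness of $D\varphi$ and $\varphi-\mathrm{id}$ (or of $Du$ and $u$) otherwise. By the chain rule for relative entropy (or Girsanov's theorem), the relative entropy of the path $\varphi^tx+\eps Z_t$ with respect to the path $X^\eps_t$, up to time $m$, is therefore at most $C^m\eps^2/r^4=C^m\eps$. By Pinsker's inequality the two laws are within $C^m\sqrt\eps$ in total variation.

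Now let $x$ be uniform on $Q$ and $Y=\varphi^m(x)$. Let $X,X'$ be conditionally independent copies of $X^\eps_m$ started at $x$. We have shown that
\begin{equation}\label{e:triple}
(Y,X,X')\approx(Y,Y+\eps\zeta,Y+\eps\zeta')\,,
\end{equation}
where $\zeta,\zeta'$ are $N(0,\Gamma(x_Q))$, independent of each other and of $Y$.

\smallskip\noindent\emph{Step 2: Translation invariance.}
The bounds on $(D\varphi^m)^{-1}$ and $D^2\varphi^m$ show that $\varphi^m$ is a diffeomorphism on $B(x_Q,\eps^{1/3})$. For $|z|\le\eps^{3/4}$ the map $T_z=(\varphi^m)^{-1}(\varphi^m+z)$ is thus defined on $Q$, and is within $C^m|z|$ of the identity in $C^1$. It changes the uniform distribution on $Q$ by at most $C^m|z|/\ell$ in total variation. So $Y+z\approx Y$. Conditioning on $(\zeta,\zeta')$ and using \eqref{e:triple} gives
\begin{equation}\label{e:pair}
(X',X)\approx(Y,Y+\eps(\zeta-\zeta'))\,.
\end{equation}

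\smallskip\noindent\emph{Step 3: Comparison.}
Let $H(y,y')=|\Phi(y)-\Phi(y')|^2\mathbf 1_{|y-y'|\le1}$. By Lemma~\ref{l:rough}, $0\le H\le CL^6$. The density of $\zeta$ is at most $2^{d/2}$ times that of $\zeta-\zeta'$. Hence \eqref{e:triple} and \eqref{e:pair} give
\[
\E H(Y,X)\le2^{d/2}\E H(X',X)+CL^6\eps^{1/10}\,.
\]

We now average over all cubes, so that $x$ is uniform on $Q_0$. By \eqref{e:triple}, the event $|X-Y|>\eps^{3/4}$ has probability $O(\eps^\beta)$ for some $\beta>0$. Also $\E|X-Y|^8\le Cm^8$, because displacements are bounded apart from the noise. Thus $\E|X-Y|^4=o(1)$, which is the second claim of the lemma.

The same two bounds allow us to remove the indicator in $H$ and to include the cubes that are not good. Using \eqref{e:var},
\[
\E|\Phi(Y)-\Phi(X)|^2\le2^{d/2}\E|\Phi(X')-\Phi(X)|^2+o(1)=2^{d/2+1}m\sigma_\eps^2+o(1)\,.
\]
Since $\E[\Phi(Y)-\Phi(X)\mid x]=R_m(x)$, Jensen's inequality finishes the proof.
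\end{proof}

\section{Shadowing most orbits (Lemma~\ref{l:shadow})}\label{s:shadow}

Shadowing with subexponential losses is a familiar idea from Pesin theory~\cite{Katok}. Here the losses can be absorbed even when some exponents vanish, since the time is only logarithmic. We also need to track the distribution of the shadowing orbit.

\begin{proof}[Proof of Lemma~\ref{l:shadow}]
Write $X^\eps_n=\varphi_n(X^\eps_{n-1})$, where the random maps $\varphi_n$ depend only on the noise. For $\mathbf x=(x_0,\dots,x_N)\in\R^{d(N+1)}$ define
\[
F(\mathbf x)=(x_n-\varphi(x_{n-1}))_{n=1}^N\,,\qquad F^\eps(\mathbf x)=(x_n-\varphi_n(x_{n-1}))_{n=1}^N\,.
\]
The zeros of $F$ are the true orbits $\mathbf o(y)=(y,\varphi y,\dots,\varphi^Ny)$, and the zeros of $F^\eps$ are the noisy orbits. Let $A_y=DF(\mathbf o(y))$. We use Euclidean and operator norms. Set $\delta=\eps^{1/20}$ and
\[
\mathcal G=\{y\notin\mathcal B_{N,\delta}:A_yA_y^T\ge\delta^2I\}\,.
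\]
This is a closed periodic set.

\smallskip\noindent\emph{Step 1: $|\mathcal G\cap Q_0|\to1$.}
Let $M_n=D\varphi^n(y)$. By the multiplicative ergodic theorem~\cite{Ruelle}, for almost every $y$ there are a basis $e_i$ of $\R^d$ and real numbers $\lambda_i$ with
\[
|M_ne_i|=e^{\lambda_in+o(n)}\qquad\text{and}\qquad|\det M_n|=e^{n\sum_i\lambda_i+o(n)}\,.
\]
By Cramer's rule, the $i$-th coordinate of a unit vector in the basis $(M_ne_j)_j$ is at most $e^{-\lambda_in+o(n)}$.

To solve $A_y\mathbf x=(\eta_n)_{n=1}^N$, write $x_n=\sum_ic_i(n)M_ne_i$. The equation says that $c_i(n)-c_i(n-1)$ is the $i$-th coordinate of $\eta_n$ in this basis. Choose $c_i(0)=0$ if $\lambda_i\le0$, and $c_i(N)=0$ if $\lambda_i>0$. In both cases $|c_i(n)|\le e^{-\lambda_in+o(N)}|\eta|$. So $A_y$ has a right inverse of norm $e^{o(N)}$, and $A_yA_y^T\ge e^{-o(N)}I$. Since $\delta\le e^{-N/(20A)}$ and $|\mathcal B_{N,\delta}\cap Q_0|\to0$, the claim follows.

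\smallskip\noindent\emph{Step 2: Constructing a nearby noisy orbit.}
With probability $1-o(1)$, the noise accumulated during each of the first $N$ unit time intervals is at most $\eps^{19/20}$. We fix such a realization, and all estimates below are uniform in it. For $y\in\mathcal G$, on the ball of radius $\delta/2$ about $\mathbf o(y)$ we have
\[
|F^\eps-F|+|DF^\eps-DF|\le\eps^{9/10}\,,
\]
using Gr\"onwall's inequality in the case of \eqref{e:sde}. On this ball $DF$ is bounded and Lipschitz, with constants independent of $N$. The map
\[
w\mapsto w-(A_yA_y^T)^{-1}F^\eps(\mathbf o(y)+A_y^Tw)
\]
moves the origin by at most $\eps^{4/5}$, and has derivative $O(\delta^{-2}\eps^{3/4})$ on the ball $|w|\le\eps^{3/4}$. It therefore has a unique fixed point $w_y$ in this ball, which depends continuously on $y$. Then
\[
\Theta(y)=\mathbf o(y)+A_y^Tw_y
\]
is a noisy orbit within $C\eps^{3/4}$ of $\mathbf o(y)$. Let $T(y)$ be its starting point. The map $T$ commutes with integer translations.

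\smallskip\noindent\emph{Step 3: $T$ is injective and loses almost no volume.}
Suppose $y,y'\in\mathcal G$ and $|\Theta(y')-\Theta(y)|\le\eps^{3/4}$. Then $\mathbf h=\mathbf o(y')-\mathbf o(y)$ satisfies $|\mathbf h|\le C\eps^{3/4}$. Since $F$ vanishes on both orbits, $|A_y\mathbf h|+|A_{y'}\mathbf h|\le C|\mathbf h|^2$. Thus
\begin{align*}
|\mathbf h|^2&=(\Theta(y')-\Theta(y))\cdot\mathbf h-w_{y'}\cdot A_{y'}\mathbf h+w_y\cdot A_y\mathbf h\\
&\le|\Theta(y')-\Theta(y)|\,|\mathbf h|+C\eps^{3/4}|\mathbf h|^2\,.
\end{align*}
So $\Theta$, and hence $T$, is injective, and $\Theta(y)\mapsto\mathbf o(y)$ is locally $(1+o(1))$-Lipschitz. For Borel sets $B\subset\mathcal G$, the $d$-dimensional Hausdorff measure therefore satisfies
\begin{equation}\label{e:haus}
\mathcal H^d(\Theta(B))\ge(1-o(1))\mathcal H^d(\mathbf o(B))\,.
\end{equation}

Write $A_y=(E_0\ \,E)$, where $E_0$ consists of the first $d$ columns. The matrix $E$ is triangular with unit diagonal, and $D\mathbf o$ has blocks $I$ and $-E^{-1}E_0$. Sylvester's determinant identity gives $\det(D\mathbf o^TD\mathbf o)=\det(A_yA_y^T)$. The same holds for noisy orbits. By the area formula,
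\begin{align*}
|B|&=\int_{\mathbf o(B)}\det\bigl(DF\,DF^T\bigr)^{-1/2}\,d\mathcal H^d\,,\\
|T(B)|&=\int_{\Theta(B)}\det\bigl(DF^\eps(DF^\eps)^T\bigr)^{-1/2}\,d\mathcal H^d\,.
\end{align*}
At corresponding points the ratio of the determinants is $(1+O(\delta^{-2}\eps^{3/4}))^{dN}=1+o(1)$. Together with \eqref{e:haus} this gives $|T(B)|\ge(1-o(1))|B|$.

\smallskip\noindent\emph{Step 4: Conclusion.}
For fixed noise, $S_N^\eps$ is a periodic function of the starting point, and $S_N^\eps(T(y))=S_N(y)+o(1)$ for $y\in\mathcal G$. Since $T$ is injective modulo $\Z^d$, Steps 1 and 3 give
\[
\int_{Q_0}\psi\Bigl(\frac{S^\eps_N}{\sqrt N}\Bigr)\,dx\ge\int_{Q_0}\psi\Bigl(\frac{S_N}{\sqrt N}\Bigr)\,dx-o(1)\,.
\]
The same inequality for $1-\psi$ gives the reverse bound. Averaging over the noise concludes the proof.
\end{proof}

\section{Expanding Bernoulli maps (Theorem~\ref{t:bernoulli})}\label{s:bernoulli}

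As in~\cite{CIN}, we use the fact that $\floor{\varphi(X_0)}$ is independent of $\varphi(X_0)\bmod\Z^d$. In place of a mixing estimate we use an energy identity.

\begin{proof}[Proof of Theorem~\ref{t:bernoulli}]
Let $\mathcal V(g)=\int_{Q_0}\var g(y+\eps\xi_1)\,dy$. Its square root is a seminorm, and $\mathcal V(g)=\norm g^2-\norm{Kg}^2$ for periodic $g$. By \eqref{e:var} with $n=1$, we have $\sigma_\eps^2=\mathcal V(\Phi)$. Define the periodic functions
\[
s(x)=v\cdot(x-\floor x)\,,\qquad w=\chi+s\,,\qquad J(x)=v\cdot(\floor{\varphi(x)}-\floor x)-b\,.
\]
The function $J$ has mean zero, so $\norm J^2=\var(v\cdot\floor{\varphi(X_0)})$. By the independence noted above, $J$ is orthogonal to the range of $U$.

Since $\Phi=v\cdot\floor x+w$, the equation $UK\Phi=\Phi+b$ reads
\[
w=J+U\bigl((I-K)s+Kw\bigr)\,.
\]
Taking norms gives
\[
\norm J^2=\mathcal V(w)-2\ip{(I-K)s,Kw}-\norm{(I-K)s}^2\,.
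\]
Put $\alpha=\mathcal V(w)^{1/2}$ and $\beta=\mathcal V(s)^{1/2}$. The Fourier multipliers of $K$ lie in $[0,1]$, so $|\ip{(I-K)s,Kw}|\le\alpha\beta$ and $\norm{(I-K)s}\le\beta$. Thus $(\alpha-\beta)^2-2\beta^2\le\norm J^2\le(\alpha+\beta)^2$, which implies $\bigl|\alpha-\norm J\bigr|\le3\beta$. Also $\Phi=w-s+v\cdot x$ gives $|\sigma_\eps-\alpha|\le\beta+\eps|v|$. Finally, comparing the sum with an integral,
\[
\beta^2=|v|^2\sum_{k\in\Z\setminus\{0\}}\frac{1-e^{-4\pi^2\eps^2k^2}}{4\pi^2k^2}\le\frac{\eps|v|^2}{\sqrt\pi}\,.
\]
Combining these three bounds proves the theorem.
\end{proof}

\section{A smooth steady flow (Theorem~\ref{t:steady})}\label{s:steady}

We construct a periodic network of pipes in which a stream is repeatedly split and recombined, so that the return map is the baker's map. Such geometries have been studied as mixers and as models of porous media~\cite{Carriere,LDL}. We estimate the diffusivity with a test function, in the spirit of~\cite{FP}, and remove the remaining error with a two scale limit (cf.~\cite{Allaire}).

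\subsection{The velocity field}
The convex cone generated by $\{o\otimes o:o\in\Z^d\}$ is dense in the cone of positive semidefinite matrices, and so contains its interior. Hence $D$ is a finite sum of terms $c_*\,o\otimes o$ with $c_*>0$ and $o\in\Z^d\setminus\{0\}$. We build one network for each term. Let $o_0=o$ and $o_1=-o$.

Choose a smooth function $h$ with $h=0$ on $(-\infty,0]$, $h=1$ on $[1,\infty)$, and $h'>0$ on $(0,1)$. Set
\[
h_2(t)=\tfrac12\bigl(h(3t)+h(3t-2)\bigr)\,,\qquad\theta(z)=h(2z-\tfrac12)\,.
\]
We use coordinates $(y_1,y_2,y',z)$ with $y'\in\R^{d-3}$. Let $a\in C_c^\infty((0,1)^{d-3})$ be nonnegative with integral $c_*$. When $d=3$, take $a=c_*$.

The \emph{chamber} $\mathcal C$ is a small copy of $[-1,2]^{d-1}\times[0,2]$, placed inside $Q_0$ by a similarity. In its coordinates define
\begin{align*}
p&=(1-\theta(z-1))h(y_1)+\theta(z-1)h_2(y_1)\,,\\
q&=(1-\theta(z-1))h_2(y_2)+\theta(z-1)h(y_2)\,.
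\end{align*}
For $i\in\{0,1\}$, \emph{pipe $i$} is a smoothly embedded copy of $[-\frac14,\frac54]^{d-1}\times[2,3]$, with coordinates $(\hat y_1,\hat y_2,y',z)$. It leaves the top face of $\mathcal C$ and enters the bottom face of $\mathcal C+o_i$. At the two ends its coordinates smoothly continue those of the chambers, through
\[
(\hat y_1,\hat y_2)=(3y_1-2i,\,y_2)\qquad\text{and}\qquad(\hat y_1,\hat y_2)=(y_1,\,3y_2-2i)
\]
respectively, with $z$ shifted by $3$ at the second end. In pipe $i$ set $p=(i+h(\hat y_1))/2$ and $q=h(\hat y_2)$. These smoothly continue $p$ and $q$ from $\mathcal C$.

We repeat this periodically. Since $d\ge3$, the pipes and chambers of all the networks can be chosen disjoint in $\T^d$, apart from the attachments just described. Indeed, choose disjoint arcs in the required homotopy classes, and take tubular neighborhoods widened at the ends. The coordinates prescribed at the two ends of a pipe can be joined because they have the same orientation.

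Where pipe $i$ enters the next chamber, the functions $\bar p,\bar q$ of that chamber are
\begin{equation}\label{e:baker}
(\bar p,\bar q)=\Bigl(2p-i,\frac{q+i}2\Bigr)\,.
\end{equation}
This is the baker's map. Since $d\bar p\wedge d\bar q=dp\wedge dq$, the closed $(d-1)$-form $a(y')\,dp\wedge dq\wedge dy'$ is well defined on the network. It is supported in the interior of the network, so it extends smoothly by zero.

Let $u$ be the vector field whose flux is this form, with the sign for which $u\cdot\nabla z\ge0$, summed over the networks. Then $u$ is smooth, periodic and divergence free, and $p,q,y'$ are constant along its trajectories in each chamber and pipe. On the lower half $\{z<1\}$ of $\mathcal C$ define the measure
\[
d\nu=(u\cdot\nabla\theta(z))\,dx=\theta'(z)\,a(y')\,h'(y_1)\,h_2'(y_2)\,dy_1\,dy_2\,dy'\,dz\,.
\]
It has mass $c_*$, and under it $(p,q)$ is uniformly distributed on $[0,1]^2$.

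\subsection{The test function}
Let $r$ be the $1$-periodic function equal to $v\cdot o_i$ on $(\frac i2,\frac{i+1}2)$. Then
\[
r(q)=\sum_{j\text{ odd}}r_j\sin(2\pi jq)\,,\qquad r_j=\frac{4\,v\cdot o}{\pi j}\,,
\]
where all such sums are over positive $j$. Fix $\delta\in(0,1]$. For odd $j$, let $k_j$ be the first of $j,2j,4j,\dots$ that exceeds $\delta j^{1/4}/\eps$. Define the trigonometric polynomial
\[
G(q)=-\sum_{j\text{ odd}}r_j\sum_{n\ge0:\ 2^nj<k_j}\sin(2\pi2^njq)\,.
\]
The frequencies $2^nj$ are distinct and $\sum r_j^2j^{1/2}<\infty$. Hence
\begin{equation}\label{e:G}
\norm G_{L^\infty}\le\norm{G'}_{L^2(0,1)}\le C\delta/\eps\,.
\end{equation}
By telescoping,
\begin{equation}\label{e:R}
R(q):=G(q)-G(2q)+r(q)=\sum_{j\text{ odd}}r_j\sin(2\pi k_jq)\,.
\end{equation}

\begin{lemma}\label{l:test}
There is a smooth function $\Psi$, with $\Psi-v\cdot x$ periodic, such that $\norm{\nabla\Psi}\le C(1+\delta/\eps)$ and, near $\supp u$,
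\[
\Psi=G(q)-(1-\theta(z))R(q)
\]
in each chamber $\mathcal C$ and the two pipes leaving it. The constant is independent of $\delta$.
\end{lemma}

\begin{proof}
Near $\supp u$, set $\Psi_0=-(1-\theta(z))r(q)$ in $\mathcal C$, and $\Psi_0=0$ in the two pipes leaving it. In the lower half of $\mathcal C$ the support of $u$ consists of two separated streams, and on stream $i$ we interpret $r(q)$ as $v\cdot o_i$. Extend $\Psi_0$ by requiring $\Psi_0-v\cdot x$ to be periodic. This is consistent, because at the entrance of stream $i$ into $\mathcal C+o_i$ it gives the value $v\cdot o_i-v\cdot o_i=0$. Using a cutoff, extend $\Psi_0-v\cdot x$ to a smooth periodic function on $\R^d$. It does not depend on $\eps$ or $\delta$.

Next let $g=(1-\theta(z))G(2q)+\theta(z)G(q)$ in the chamber, and $g=G(q)$ in the pipes. By \eqref{e:baker}, $G(2\bar q)=G(q)$, so $g$ is a smooth periodic function on the network. Let $\zeta$ be a fixed periodic cutoff that is supported in the interior of the networks and equals $1$ near $\supp u$. Set $\Psi=\Psi_0+\zeta g$.

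In each chart $q$ has bounded derivatives and is monotone in each coordinate separately. A change of variables in that coordinate gives $\int G'(q)^2|\partial q|^2\le C\norm{G'}_{L^2}^2$ for each partial derivative $\partial$, and likewise for $G(2q)$. The gradient bound now follows from \eqref{e:G}.
\end{proof}

By Lemma~\ref{l:test}, on $\T^d$ we have
\begin{equation}\label{e:uPsi}
(u\cdot\nabla\Psi)\,dx=\sum R(q)\,d\nu\,,
\end{equation}
where a sum without an index runs over the networks. In particular $\int v\cdot u=\int u\cdot\nabla\Psi=0$ for every $v$, so $u$ has mean zero. The function $\Phi$ of Lemma~\ref{l:corrector} is then the smooth solution of the cell problem, and It\^o's formula gives
\begin{equation}\label{e:cell}
u\cdot\nabla\Phi+\frac{\eps^2}2\Delta\Phi=0\,,\qquad\sigma_\eps^2=\eps^2\norm{\nabla\Phi}^2\,.
\end{equation}

\subsection{Proof of Theorem~\ref{t:steady}}
For integers $k\ge1$ let $J_\eps(k)=\int\Phi\sin(2\pi kq)\,d\nu$. Integrating by parts in $y_2\in[0,1]$ gives
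\begin{equation}\label{e:J}
J_\eps(k)=-\frac1{2\pi k}\int\partial_{y_2}\Phi\,(1-\cos2\pi kq)\,\theta'(z)a(y')h'(y_1)\,dy_1\,dy_2\,dy'\,dz\,.
\end{equation}
Thus $|J_\eps(k)|\le C\sigma_\eps/(\eps k)$. At frequencies of order $1/\eps$ this can be improved.

\begin{lemma}\label{l:twoscale}
Suppose $\sigma_\eps$ is bounded as $\eps\to0$. If $k=k(\eps)$ is even and $\eps k$ stays in a compact subset of $(0,\infty)$, then $J_\eps(k)\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:steady}]
Multiply the equation in \eqref{e:cell} by the periodic function $\Phi-\Psi$ and integrate. Using $\int(\Phi-\Psi)\,u\cdot\nabla(\Phi-\Psi)=0$ and \eqref{e:uPsi}, we find
\[
\sigma_\eps^2=\eps^2\ip{\nabla\Psi,\nabla\Phi}+2\sum\int(\Phi-\Psi)R(q)\,d\nu\,.
\]
Integrating first in $z$,
\[
-2\int\Psi R(q)\,d\nu=c_*\int_0^1\bigl((G(2q)-r(q))^2-G(q)^2\bigr)\,dq=c_*(v\cdot o)^2\,.
\]
The last equality holds because $G(2q)$ has period $\frac12$, while $r(q+\frac12)=-r(q)$. Summing over the networks and using \eqref{e:R} and Lemma~\ref{l:test},
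\begin{equation}\label{e:final}
|\sigma_\eps^2-v\cdot Dv|\le C(\eps+\delta)\sigma_\eps+2\sum\sum_{j\text{ odd}}|r_jJ_\eps(k_j)|\,.
\end{equation}

By the choice of $k_j$ we have $|r_jJ_\eps(k_j)|\le C\sigma_\eps\delta^{-1}j^{-5/4}$. Taking $\delta=1$ in \eqref{e:final} shows that $\sigma_\eps$ is bounded. Now fix $\delta$ and $j$. For small $\eps$ the integer $k_j$ is even and $\delta j^{1/4}<\eps k_j\le2\delta j^{1/4}$. By Lemma~\ref{l:twoscale} and dominated convergence, the double sum in \eqref{e:final} tends to $0$. So $\limsup_{\eps\to0}|\sigma_\eps^2-v\cdot Dv|\le C\delta$, and we let $\delta\to0$.
\end{proof}

It remains to prove Lemma~\ref{l:twoscale}. The idea is that the amplitude of an oscillation of $\Phi$ in $q$ grows downstream, while its frequency doubles at each chamber. This is incompatible with the bound on $\eps\nabla\Phi$.

\begin{proof}[Proof of Lemma~\ref{l:twoscale}]
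It suffices to show that every sequence $\eps\to0$ has a subsequence along which $J_\eps(k)\to0$. We may assume $\eps k\to\tau>0$.

Consider the trajectories that start at the bottom of $\mathcal C$ with $p,q\in(0,1)\setminus\{\frac12\}$ and $a(y')>0$. Follow them through $\mathcal C$, a pipe, and the lower half of the next chamber. They fill a bounded open set $\Omega\subset\R^d$. Continue $p,q$ as constants along these trajectories, and let $z$ run over $(0,4)$. Then $(p,q,y',z)$ are smooth coordinates on $\Omega$, and $u$ is a positive multiple of $\partial_z$.

By \eqref{e:cell}, $\eps\chi$ is bounded in $H^1(\T^d)$. Along a subsequence, $\eps\Phi$ converges weakly in $H^1_{\mathrm{loc}}$ and strongly in $L^2_{\mathrm{loc}}$ to a periodic function $\Phi_0$ with $u\cdot\nabla\Phi_0=0$. On $\Omega$, this function depends only on $(p,q,y')$, and by periodicity it is invariant under \eqref{e:baker}. The baker's map is ergodic, so $\Phi_0$ depends only on $y'$. Hence
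\begin{equation}\label{e:macro}
\eps\,\partial_{y_2}\Phi\rightharpoonup0\qquad\text{in }L^2(\Omega\cap\{z<1\})\,.
\end{equation}

For $n\ge0$ let $e_n=\exp(-2\pi\mathrm i\,2^nkq)$ and $\tau_n=2^n\tau$. Along a further subsequence, $\eps e_n\nabla\Phi\rightharpoonup\Xi_n$ in $L^2(\Omega)$ for every $n$, and $\norm{\Xi_n}_{L^2(\Omega)}\le C$. Since $e_n\rightharpoonup0$ and $\eps\Phi$ converges strongly, the left side of
\[
\eps\nabla(\Phi e_n)=\eps e_n\nabla\Phi-2\pi\mathrm i\,2^n\eps k\,\Phi e_n\nabla q
\]
tends to $0$ in distributions. As $\nabla q\neq0$ on $\Omega$, it follows that $\Phi e_n$ converges in distributions to some $A_n\in L^2_{\mathrm{loc}}(\Omega)$, and
\begin{equation}\label{e:A}
\Xi_n=2\pi\mathrm i\,\tau_nA_n\nabla q\,.
\end{equation}

Test \eqref{e:cell} against $\psi e_n$ with $\psi\in C_c^\infty(\Omega)$. We have $u\cdot\nabla e_n=0$, and
\[
\frac{\eps^2}2\Delta(\psi e_n)=e_n\bigl(-2\pi^2(2^n\eps k)^2|\nabla q|^2\psi+\eps^2k\,\psi_1+\eps^2\psi_2\bigr)
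\]
for test functions $\psi_1,\psi_2$ independent of $\eps$. In the limit we obtain
\[
u\cdot\nabla A_n=2\pi^2\tau_n^2|\nabla q|^2A_n\qquad\text{in }\Omega\,.
\]
So $|A_n|$ is nondecreasing along almost every trajectory.

In the lower half of the next chamber we have $q=2\bar q-i$, so $e_n$ is a translate of $e_{n+1}$ there. Since $\nabla\Phi$ is periodic, \eqref{e:A} shows that $A_n$ is the corresponding translate of $A_{n+1}$. The map \eqref{e:baker} preserves area, and we conclude that
\[
\int|A_n|\,d\nu\le\int|A_{n+1}|\,d\nu\qquad\text{for all }n\ge0\,.
\]
On the other hand $d\nu\le C|\nabla q|\,dx$, so \eqref{e:A} gives $\int|A_n|\,d\nu\le C/\tau_n\to0$. Therefore $A_0$, and hence $\Xi_0$, vanishes $\nu$-almost everywhere.

Finally we return to \eqref{e:J}. For $y_2\in[\frac13,\frac23]$ we have $q=\frac12$, and the integrand vanishes because $k$ is even. The rest of the region where the integrand is nonzero lies in $\Omega$, up to a null set, and there $\nu$ has positive density. On this region both $\eps\,\partial_{y_2}\Phi$ and $\eps\,\partial_{y_2}\Phi\cos(2\pi kq)$ tend weakly to $0$ in $L^2$, by \eqref{e:macro} and because $\Xi_0=0$. Since $\eps k\to\tau>0$, this gives $J_\eps(k)\to0$.
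\end{proof}

\end{document}
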